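\documentclass[12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\cc}{\curvearrowright}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Weak equivalence and non-classifiability]{Short proofs of Tucker-Drob's theorems on weak equivalence and non-classifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tucker-Drob proved that a non-atomic measure preserving action of a countable group is weakly equivalent to its relatively independent joining with the random Bernoulli shift of the same type. For free actions this was a conjecture of Ioana. We give a deterministic proof with no estimates, which consists of repeatedly cutting sets in prescribed proportions and which reproduces the finite statistics of the joining exactly. Tucker-Drob deduced that, for an infinite group, isomorphism, weak isomorphism and unitary equivalence cannot be classified by countable structures on any free weak equivalence class. We obtain this from an explicit family of Riesz products, without the theory of turbulence in spaces of representations.
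\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable group, and let $\bm a=\Gamma\cc^a(X,\mu)$ and $\bm b=\Gamma\cc^b(Y,\nu)$ be measure preserving Borel actions on standard probability spaces. Following Kechris \cite{Ke10}, we call $\bm a$ \emph{weakly contained} in $\bm b$, written $\bm a\prec\bm b$, when each Borel partition $A_0,\dots,A_{k-1}$ of $X$ can be imitated in $Y$: given a finite $F\subseteq\Gamma$ and $\epsilon>0$, some Borel partition $B_0,\dots,B_{k-1}$ of $Y$ satisfies
\[
|\mu(\gamma A_i\cap A_j)-\nu(\gamma B_i\cap B_j)|<\epsilon\qquad(\gamma\in F,\ i,j<k).
\]
\emph{Weak equivalence}, $\bm a\sim\bm b$, is weak containment in both directions.

Ab\'ert and Weiss \cite{AW13} showed that every free action of an infinite group weakly contains the Bernoulli shifts. Tucker-Drob \cite{TD15} strengthened this, extended it to non-free actions, and derived from it a non-classification theorem. These two main results of \cite{TD15} are Theorems \ref{thm:rand} and \ref{thm:classif} below. Our purpose is to give simpler proofs of both, in their full generality.

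The \emph{type} of $\bm a=\Gamma\cc^a(Y,\nu)$ is the distribution $\theta$ of the stabilizer $\Gamma_y$. The \emph{$\theta$-random Bernoulli shift} $\bm s_{\theta,\eta}$ over a standard probability space $(Z,\eta)$ is obtained by sampling a subgroup $H$ from $\theta$ and giving the cosets in $H\backslash\Gamma$ independent labels of law $\eta$. Both actions factor onto the conjugation action $\bm\theta=\Gamma\cc(\mathrm{Sub}(\Gamma),\theta)$, and we write $\bm s_{\theta,\eta}\otimes_{\bm\theta}\bm a$ for their relatively independent joining over this factor.

\begin{theorem}[{\cite[Theorem 1.5]{TD15}}]\label{thm:rand}
If $\bm a=\Gamma\cc^a(Y,\nu)$ has type $\theta$ and $\nu$ is non-atomic, then $\bm s_{\theta,\eta}\otimes_{\bm\theta}\bm a\sim\bm a$ for every standard probability space $(Z,\eta)$. In particular $\bm s_{\theta,\eta}\prec\bm a$.
\end{theorem}

For a free action $\bm\theta$ is trivial and the joining is a product, so that one obtains Ioana's conjecture.

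\begin{corollary}[{\cite[Corollary 1.6]{TD15}}]\label{cor:free}
If $\bm a$ is a free action on a non-atomic space and $\bm s=\Gamma\cc(Z^\Gamma,\eta^\Gamma)$ is a Bernoulli shift, then $\bm s\times\bm a\sim\bm a$.
\end{corollary}

The proofs in \cite{AW13} and \cite{TD15} put a metric on $Y$, label the cells of a fine partition at random, estimate first and second moments off exceptional subsets of $Y$ and $Y^2$, and finish with Chebyshev's inequality and a union bound. See also \cite[Appendix B]{BK20} and, for graphings, \cite[Lemma 7.9]{HLS14}. In the free case there are two other approaches, each giving more in another direction: Popa's incremental patching \cite[Theorem 0.3]{Po14}, and Bernshteyn's use of the Lov\'asz Local Lemma \cite{Be20}.

In \S\ref{sec:rand} we divide $Y$ into sparse pieces and label one piece at a time, cutting it in the required proportions independently of the labels already placed nearby. This leaves the relevant statistics unchanged, so there is no error to estimate. The only tools are non-atomicity and dominated convergence.

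The principle behind this is the method of conditional expectations of Erd\H os and Selfridge \cite{ES73}, combined with a trivial case of the purification of Dvoretzky, Wald and Wolfowitz \cite{DWW51}. Applying the former to one color class of a graph at a time is a known device; see \cite{Be23}. Among the proofs mentioned above, Popa's is closest in spirit, since it also proceeds piece by piece, though with error terms. Partitions with exactly independent translates have been constructed for weakly mixing actions of amenable groups by other methods; see \cite{BJ07} and the references there.

We turn to classification. Let $A(\Gamma,X,\mu)$ be the Polish space of measure preserving actions on $(X,\mu)$, and let $[\bm a]\subseteq A(\Gamma,X,\mu)$ be the weak equivalence class of $\bm a$. We write $\cong$ for isomorphism, $\cong^w$ for \emph{weak isomorphism} (each action is a factor of the other), and $\cong^\U$ for \emph{unitary equivalence} of the Koopman representations $\kappa_0^{\bm a}$ on the functions of mean zero. Each of these relations is contained in the next. An equivalence relation \emph{admits classification by countable structures} if it is Borel reducible to isomorphism on the space $X_{\mathcal L}$ of $\mathcal L$-structures on $\N$, for some countable language $\mathcal L$.

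\begin{theorem}[{\cite[Theorem 1.7]{TD15}}]\label{thm:classif}
Let $\Gamma$ be countably infinite and let $\bm a\in A(\Gamma,X,\mu)$ be free. None of $\cong$, $\cong^w$ and $\cong^\U$, restricted to $[\bm a]$, admits classification by countable structures.
\end{theorem}

As in \cite{TD15}, which builds on \cite[13.7]{Ke10} and \cite{KLP10}, we multiply $\bm a$ by Gaussian actions. In \cite{TD15} these are indexed by all representations weakly contained in the regular one. The argument then needs the results of Kerr, Li and Pichot \cite{KLP10} on generic turbulence and generic disjointness in that space, which rest on Voiculescu's theorem and on the structure of the reduced dual of $\Gamma$. In \S\ref{sec:classif} we replace all of this by one explicit family of positive definite functions indexed by $\R^\N$. Hjorth's theorem is needed only for its most basic example, the translation action of $\ell^1$ on $\R^\N$. For earlier uses of measure classes and of infinite products as a source of non-classifiability, see \cite{KS01} and \cite{ST10}.

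An appendix, independent of the rest, gives a direct proof of the theorem of \cite{TD15} on weak containment of ergodic actions. No result of \cite{TD15} or \cite{KLP10} is used anywhere below.

\section{Preliminaries and notation}\label{sec:prelim}

We identify $k\in\N$ with $\{0,\dots,k-1\}$, and finite partitions with maps into such sets. A factor of an action is weakly contained in it, and $\prec$ is transitive. To verify $\bm a\prec\bm b$ it suffices to consider partitions from an algebra that generates the Borel sets, since these approximate every partition in measure.

\subsection{Positive definite functions}
A vector $\xi$ in a unitary representation $\kappa$ \emph{realizes} the positive definite function $\varphi(\gamma)=\langle\kappa(\gamma)\xi,\xi\rangle$. We extend $\kappa$ and $\varphi$ linearly to the group algebra $\C\Gamma$. We call $\varphi$ \emph{normalized} if $\varphi(e)=1$, and write $\varphi\le\varphi'$ if $\varphi'-\varphi$ is positive definite.

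Let $\lambda$ be the left regular representation. The von Neumann algebra $M=\lambda(\Gamma)''$ has the faithful normal trace $\tr(x)=\langle x1_e,1_e\rangle$, where $1_e$ is the indicator of the identity. We use two textbook facts \cite{Ta79}. First, an abelian von Neumann subalgebra of $M$ with no minimal projections is isomorphic to $L^\infty[0,1]$, with $\tr$ corresponding to the Lebesgue integral. Second, the contractions in $\lambda(\C\Gamma)$ are weakly dense in the unit ball of $M$ (Kaplansky's density theorem).

\subsection{Turbulence}
A continuous action of a Polish group on a Polish space is \emph{turbulent} if its orbits are dense and meager and its local orbits are somewhere dense. The translation action of $\ell^1$ on $\R^\N$ is turbulent. Indeed, $\ell^1$ is dense and meager in $\R^\N$, and two points of a convex open set that differ by an element of $\ell^1$ are joined within that set, along a segment, by steps of arbitrarily small $\ell^1$-norm. Hjorth's theorem \cite[\S3.2]{Hj00} therefore specializes as follows.

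\begin{theorem}[Hjorth]\label{thm:hjorth}
Let $\Theta:\R^\N\to X_{\mathcal L}$ be a Borel map such that $\Theta(t)\cong\Theta(t')$ whenever $t-t'\in\ell^1$. Then $\Theta$ maps a comeager set into a single isomorphism class.
\end{theorem}

\section{Weak equivalence and random Bernoulli shifts}\label{sec:rand}

Throughout this section $\bm a=\Gamma\cc^a(Y,\nu)$ is measure preserving and $\nu$ is non-atomic.

\subsection{Exactly independent labels}

\begin{lemma}\label{lem:cut}
Let $(\alpha_i)_{i<d}$ be a probability vector. Suppose we are given finitely many pairs $(A,J)$, where $A\subseteq Y$ is Borel, $J\subseteq\Gamma$ is finite, and the points $\gamma^{-1}y$, $\gamma\in J$, are distinct for each $y\in A$. Then there is a Borel map $\phi:Y\to d$ such that, for each given pair and each $\tau\in d^J$,
\begin{equation}\label{eq:exact}
\nu\big(\{y\in A:\phi(\gamma^{-1}y)=\tau(\gamma)\text{ for all }\gamma\in J\}\big)=\nu(A)\prod_{\gamma\in J}\alpha_{\tau(\gamma)}.
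\end{equation}
\end{lemma}

\begin{proof}
Let $F\subseteq\Gamma$ be a nonempty finite set containing all the sets $J$. There is a Borel partition $Y=\bigsqcup_{m\in\N}O_m$ such that each $O_m$ meets each set $F^{-1}y$ in at most one point. To get one, enumerate a countable algebra $B_0,B_1,\dots$ of Borel sets separating points, and put $z$ in $O_m$ when $m$ is least with $B_m\cap F^{-1}Fz=\{z\}$.

We define $\phi$ on $O_0,O_1,\dots$ in turn. Once it is defined on $O_0\cup\dots\cup O_{m-1}$, let $p^m_i:Y\to[0,1]$ equal the indicator of $\{\phi=i\}$ on that set and the constant $\alpha_i$ elsewhere. For each triple $(A,J,\tau)$ put
\[
I_m=\int_A\prod_{\gamma\in J}p^m_{\tau(\gamma)}(\gamma^{-1}y)\,d\nu(y).
\]
Then $I_0$ is the right side of \eqref{eq:exact}, and $I_m$ will tend to the left side by dominated convergence. So it is enough to define $\phi$ on $O_m$ in such a way that $I_{m+1}=I_m$ for every triple.

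For each triple and each $\gamma\in J$ consider the function
\[
g_\gamma(z)=1_A(\gamma z)\prod_{\delta\in J\setminus\{\gamma\}}p^m_{\tau(\delta)}(\delta^{-1}\gamma z).
\]
There are finitely many of these functions and each takes finitely many values. Divide $O_m$ into finitely many Borel sets $C$ on which all of them are constant. Cut each $C$ into Borel sets $C_i$, $i<d$, with $\nu(C_i)=\alpha_i\nu(C)$, and let $\phi=i$ on $C_i$. Then $p^{m+1}_i-p^m_i$ vanishes off $O_m$ and has integral zero over every $C$, so it is orthogonal to every $g_\gamma$.

For $y\in A$, at most one $\gamma\in J$ has $\gamma^{-1}y\in O_m$. Hence at most one factor of the integrand changes as we pass from $I_m$ to $I_{m+1}$. Substituting $z=\gamma^{-1}y$ in the term belonging to $\gamma$, we find
\[
I_{m+1}-I_m=\sum_{\gamma\in J}\int_Y\big(p^{m+1}_{\tau(\gamma)}(z)-p^m_{\tau(\gamma)}(z)\big)\,g_\gamma(z)\,d\nu(z)=0.\qedhere
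\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:rand}}
A point of $\bm b=\bm s_{\theta,\eta}\otimes_{\bm\theta}\bm a$ consists of a point $y\in Y$ and a labeling of $\Gamma_y\backslash\Gamma$. We identify the coset $\Gamma_y\gamma$ with the point $\gamma^{-1}y$. Then $\bm b$ is the action $\gamma(f,y)=(f,\gamma y)$ on the space of pairs with $y\in Y$ and $f:\Gamma y\to Z$. Its Borel sets are generated by $y$ and the labels $f(\gamma^{-1}y)$. The point $y$ has law $\nu$, and given $y$, the labels of the distinct points of $\Gamma y$ are independent with law $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:rand}]
Both $\bm a$ and $\bm s_{\theta,\eta}$ are factors of $\bm b$, so only $\bm b\prec\bm a$ needs proof. It suffices to consider partitions of the form
\[
P(f,y)=\Psi\Big(\big(u(f(\delta^{-1}y)),\,v(\delta^{-1}y)\big)_{\delta\in G}\Big),
\]
where $G\subseteq\Gamma$ is finite, $u:Z\to d$ and $v:Y\to l$ are Borel, and $\Psi:(d\times l)^G\to k$. Indeed, these are the partitions from a generating algebra. Fix such a $P$ and a finite $F\subseteq\Gamma$, and put $L=G\cup FG$.

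Divide $Y$ into finitely many Borel sets $A$ on which both the tuple $(v(\delta^{-1}y))_{\delta\in L}$ and the equivalence relation $\{(\delta,\delta')\in L^2:\delta^{-1}y=\delta'^{-1}y\}$ are constant. Let $J_A\subseteq L$ be a transversal for this relation. Lemma \ref{lem:cut}, applied to the pairs $(A,J_A)$ and to $\alpha=u_*\eta$, gives a map $\phi:Y\to d$. The tuples
\[
\big(u(f(\delta^{-1}y)),\,v(\delta^{-1}y)\big)_{\delta\in L}
\qquad\text{and}\qquad
\big(\phi(\delta^{-1}y),\,v(\delta^{-1}y)\big)_{\delta\in L}
\]
have the same law. To see this, condition on $y\in A$. In both tuples the second entries are the same constants, the first entries indexed by $J_A$ are independent with law $\alpha$, and every other first entry repeats that of its representative in $J_A$.

Let $Q(y)=\Psi\big((\phi(\delta^{-1}y),v(\delta^{-1}y))_{\delta\in G}\big)$. For $\gamma\in F$, the pairs $(P(f,\gamma^{-1}y),P(f,y))$ and $(Q(\gamma^{-1}y),Q(y))$ are obtained by applying the same function to the two tuples above. They therefore have the same law, which says that $Q$ imitates $P$ on $F$ with no error.
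\end{proof}

\section{Non-classifiability}\label{sec:classif}

In this section $\Gamma$ is infinite.

\subsection{Riesz products}
The first lemma is the classical fact that $M$ is diffuse. We include a proof.

\begin{lemma}\label{lem:rad}
There are commuting self-adjoint unitaries $r_0,r_1,\dots\in M$ such that $r_S=\prod_{n\in S}r_n$ has trace zero for each nonempty finite $S\subseteq\N$.
\end{lemma}

\begin{proof}
Suppose that $p\ne0$ is a minimal projection of $M$. Then $p\lambda(\gamma)p=c_\gamma p$, where $c_\gamma=\tr(p\lambda(\gamma))/\tr(p)$. Put $p_\gamma=\lambda(\gamma)p\lambda(\gamma)^*$. We have $\tr(pp_\gamma)=|c_\gamma|^2\tr(p)$, and these numbers sum to $1$, since $\sum_\gamma|\tr(p\lambda(\gamma))|^2=\|p1_e\|^2=\tr(p)$. For every finite $F\subseteq\Gamma$, the Cauchy--Schwarz inequality now gives
\[
|F|^2\tr(p)^2\le\tr\Big(\big(\textstyle\sum_{\gamma\in F}p_\gamma\big)^2\Big)=\displaystyle\sum_{\gamma,\delta\in F}\tr(pp_{\gamma^{-1}\delta})\le|F|,
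\]
which is false for large $F$. So $M$ has no minimal projections. Neither does a maximal abelian subalgebra, because any projection of $M$ below a minimal projection of the subalgebra would commute with the subalgebra and hence belong to it. Identify such a subalgebra with $L^\infty[0,1]$ and take the Rademacher functions.
\end{proof}

\begin{lemma}\label{lem:riesz}
There are normalized positive definite functions $\varphi_t$ on $\Gamma$, $t\in\R^\N$, with the following properties.
\begin{enumerate}
\item The map $t\mapsto\varphi_t(\gamma)$ is continuous for each $\gamma\in\Gamma$.
\item If $t$ is finitely supported, then $\varphi_t$ is realized in $\lambda$.
\item If $t-t'\in\ell^1$, then $\varphi_{t'}\le C\varphi_t$ for some $C>0$.
\item If $\kappa$ is a unitary representation on a separable Hilbert space, then the set of $t$ for which $\varphi_t$ is realized in $\kappa$ is meager.
\end{enumerate}
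\end{lemma}

\begin{proof}
Enumerate $\Gamma$ as $\gamma_0,\gamma_1,\dots$, and take $(r_n)$ from Lemma \ref{lem:rad}. The vectors $r_n1_e$ are orthonormal, so $\tr(xr_n)\to0$ for each $x\in M$. Choosing a subsequence term by term, we may assume that
\begin{equation}\label{eq:lac}
\sum_{S\subseteq\{0,\dots,n-1\}}|\tr(\lambda(\gamma_j)r_Sr_n)|\le2^{-n}\qquad(j\le n).
\end{equation}
Define
\[
h_{t,n}=\prod_{i<n}\big(1+\tanh(t_i)\,r_i\big),\qquad
\varphi_t(\gamma)=\lim_{n\to\infty}\tr(\lambda(\gamma)h_{t,n}).
\]
The difference $h_{t,n+1}-h_{t,n}$ is a linear combination of the elements $r_Sr_n$ in \eqref{eq:lac}, with coefficients in $[-1,1]$. So for each $\gamma$ the limit exists uniformly in $t$, which gives (1). Each $h_{t,n}$ is positive with trace $1$, and the unit vector $h_{t,n}^{1/2}1_e$ realizes $\gamma\mapsto\tr(\lambda(\gamma)h_{t,n})$ in $\lambda$. This gives (2). It also shows that $\varphi_t$ is normalized and positive definite, and that
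\begin{equation}\label{eq:temp}
\varphi_t(c^*c)\le\|\lambda(c)\|^2\qquad(c\in\C\Gamma).
\end{equation}
The functions $s\mapsto\log(1\pm\tanh s)$ are $2$-Lipschitz and the $r_i$ commute. Hence $h_{t',n}\le\exp(2\|t-t'\|_1)\,h_{t,n}$ for all $n$, and (3) follows.

For (4), cover the space of $\kappa$ by countably many sets $B$ of diameter at most $1/2$. It suffices to show, for each $B$, that the set $T$ of those $t$ for which $\varphi_t$ is realized by a vector in $B$ is nowhere dense. Let $\xi,\xi'\in B$ realize $\varphi_t,\varphi_{t'}$, and let $c\in\C\Gamma$ satisfy $\|\lambda(c)\|\le1$. By \eqref{eq:temp} the vectors $\kappa(c)\xi$ and $\kappa(c^*)\xi'$ have norm at most $1$, so
\[
|\varphi_t(c)-\varphi_{t'}(c)|=|\langle\kappa(c)\xi,\xi-\xi'\rangle+\langle\xi-\xi',\kappa(c^*)\xi'\rangle|\le1.
\]
By (1), the bound $|\varphi_t(c)-\varphi_{t'}(c)|\le1$ extends to all $t,t'\in\overline T$. If $\overline T$ had nonempty interior, it would contain finitely supported $t,t'$ with $t_n=1$ and $t'_n=-1$ for some $n$. For $N$ beyond their supports the bound reads $|\tr(\lambda(c)(h_{t,N}-h_{t',N}))|\le1$. By Kaplansky's theorem we may replace $\lambda(c)$ here by $r_n$. But $\tr(r_n(h_{t,N}-h_{t',N}))=2\tanh1>1$.
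\end{proof}

\subsection{Gaussian actions}
We recall the standard construction (cf.\ \cite[Appendix E]{Ke10}). Let $W_\gamma$, $\gamma\in\Gamma$, be the coordinate functions on $\C^\Gamma$. A normalized positive definite function $\varphi$ determines a Gaussian measure $m_\varphi$ on $\C^\Gamma$ by
\begin{equation}\label{eq:gauss}
\int\exp\Big(i\operatorname{Re}\sum_\gamma c_\gamma W_\gamma\Big)\,dm_\varphi=\exp\big(-\tfrac14\varphi(c^*c)\big)\qquad(c\in\C\Gamma).
\end{equation}
This measure is shift-invariant, and we denote the resulting action by $\bm g_\varphi$. Each $W_\gamma$ is a standard complex normal variable. The closed linear span $H_\varphi$ of the $W_\gamma$ is a subrepresentation of $\kappa_0^{\bm g_\varphi}$, in which $W_e$ is a cyclic vector realizing $\varphi$. By \eqref{eq:gauss}, pointwise convergence of the functions $\varphi$ implies weak convergence of the measures $m_\varphi$.

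\begin{lemma}\label{lem:gauss}
Let $\varphi$ and $\varphi'$ be normalized positive definite functions.
\begin{enumerate}
\item If $\varphi'$ is realized in $\lambda$, then $\bm g_{\varphi'}$ is a factor of a Bernoulli shift.
\item If $C^{-1}\varphi\le\varphi'\le C\varphi$ for some $C>0$, then $\bm g_\varphi\cong\bm g_{\varphi'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity, $\int\exp(i\operatorname{Re}\zeta)\,dm_\varphi=\exp(-\|\zeta\|^2/4)$ for all $\zeta\in H_\varphi$. So if $\xi\in H_\varphi$ realizes $\varphi'$, the equivariant map $w\mapsto(\xi(\gamma^{-1}w))_{\gamma\in\Gamma}$ sends $m_\varphi$ to $m_{\varphi'}$. If $\xi$ is also cyclic for $H_\varphi$, then each $W_\gamma$ is almost everywhere a function of this map, which is therefore an isomorphism.

For (1), take $\varphi=1_e$, so that $\bm g_\varphi$ is a Bernoulli shift and $H_\varphi$ is a copy of $\lambda$. In (2), the assignment $W_\gamma\mapsto W_\gamma$ extends to a bounded invertible intertwiner $V:H_{\varphi'}\to H_\varphi$. Then $U=V(V^*V)^{-1/2}$ is a unitary intertwiner, and $\xi=UW_e$ is a cyclic vector realizing $\varphi'$.
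\end{proof}

\subsection{Proof of Theorem \ref{thm:classif}}

\begin{proof}[Proof of Theorem \ref{thm:classif}]
Since $\Gamma$ is infinite and $\bm a$ is free, $\mu$ is non-atomic, and we may take $(X,\mu)$ to be $[0,1]$ with Lebesgue measure. With $\varphi_t$ as in Lemma \ref{lem:riesz}, let $\bm a_t=\bm a\times\bm g_{\varphi_t}$. This is an action on $\Omega=X\times\C^\Gamma$ in which only the measure $\mu_t=\mu\times m_{\varphi_t}$ depends on $t$.

\begin{claim}
$\bm a_t\sim\bm a$ for every $t\in\R^\N$.
\end{claim}

\begin{proof}[Proof of Claim]
As $\bm a$ is a factor of $\bm a_t$, we need only show $\bm a_t\prec\bm a$. For finitely supported $t$ this follows from Lemma \ref{lem:riesz}(2), Lemma \ref{lem:gauss}(1) and Corollary \ref{cor:free}. In general, consider the algebra generated by the sets $B\times W_\gamma^{-1}(R)$, with $B\subseteq X$ Borel and $R\subseteq\C$ a rectangle. It is invariant and generates the Borel sets. The $\mu_t$-measure of each of its members is continuous in $t$, by Lemma \ref{lem:riesz}(1) and because $W_\gamma^{-1}(\partial R)$ is always null. So the statistics in $\bm a_t$ of a partition from this algebra are limits of its statistics in actions $\bm a_{t'}$ with $t'$ finitely supported, and these can be imitated in $\bm a$.
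\end{proof}

Next we move the actions $\bm a_t$ to $(X,\mu)$. Fix a Borel injection $\beta:\Omega\to[0,1]$ and put $D_t(\omega)=\mu_t(\{\omega':\beta(\omega')\le\beta(\omega)\})$. This is a Borel function of $(t,\omega)$. Since $\mu_t$ is non-atomic, $D_t$ is an isomorphism of $(\Omega,\mu_t)$ with $(X,\mu)$ modulo null sets. Let $\psi(t)\in[\bm a]$ be the image of $\bm a_t$ under $D_t$. The map $\psi$ is Borel, because $t\mapsto\mu_t(\gamma D_t^{-1}(A)\cap D_t^{-1}(B))$ is Borel for all $\gamma\in\Gamma$ and all Borel $A,B\subseteq X$.

Let $E$ be one of $\cong$, $\cong^w$, $\cong^\U$, and suppose that $\Theta:[\bm a]\to X_{\mathcal L}$ is a Borel reduction of $E$ to isomorphism. If $t-t'\in\ell^1$, then $\psi(t)\cong\psi(t')$ by Lemmas \ref{lem:riesz}(3) and \ref{lem:gauss}(2). Theorem \ref{thm:hjorth} therefore applies to $\Theta\circ\psi$, and yields $\bm c\in[\bm a]$ such that $\psi(t)\mathrel E\bm c$, hence $\psi(t)\cong^\U\bm c$, for comeagerly many $t$. Since $\varphi_t$ is realized in $\kappa_0^{\bm a_t}$, it is realized in $\kappa_0^{\bm c}$ for all these $t$. This contradicts Lemma \ref{lem:riesz}(4).
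\end{proof}

\appendix
\section{Weak containment of ergodic actions}

Let $\bm\iota$ be the trivial action on a non-atomic space. Tucker-Drob also proved that an ergodic action weakly contained in $\bm\iota\times\bm b$ is weakly contained in $\bm b$ \cite[Theorem 1.2]{TD15}. This is the case $\bm c=\bm\iota\times\bm b$ of the next theorem, which he established using ultraproducts. The standard averaging argument for ergodic measures is enough for both.

\begin{theorem}[{cf.\ \cite[Theorem 3.12]{TD15}}]
Let $\bm c=\Gamma\cc(Y,\nu)$, let $\nu=\int\nu_z\,d\eta(z)$ be a decomposition into invariant probability measures, and put $\bm c_z=\Gamma\cc(Y,\nu_z)$. If $\bm a$ is ergodic and $\bm a\prec\bm c$, then $\bm a\prec\bm c_z$ for almost every $z$.
\end{theorem}

\begin{proof}
Let $E(\bm a,k)$ be the set of laws on $k^\Gamma$ of the processes $(\phi(\gamma^{-1}x))_{\gamma\in\Gamma}$, where $\phi$ is a Borel map from the space of $\bm a$ to $k$. We use the reformulation of weak containment in \cite[Lemma 8]{AW13}: $\bm a\prec\bm b$ if and only if $E(\bm a,k)$ lies in the weak$^*$ closure of $E(\bm b,k)$ for every $k$.

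Fix $\rho\in E(\bm a,k)$ and choose $\phi_n:Y\to k$ whose processes have $\nu$-laws $\rho_n\to\rho$. Let $\rho_{n,z}$ be their $\nu_z$-laws, and let $C\subseteq k^\Gamma$ be clopen. In $L^2(\rho)$, the element of least norm in the closed convex hull of the translates of $1_C$ is invariant, so by ergodicity it is the constant $\rho(C)$. Given $\epsilon>0$, some convex combination $f$ of these translates therefore has $\int|f-\rho(C)|\,d\rho<\epsilon$. Since $f$ is continuous and $\rho_{n,z}(C)=\int f\,d\rho_{n,z}$,
\[
\int|\rho_{n,z}(C)-\rho(C)|\,d\eta(z)\le\int|f-\rho(C)|\,d\rho_n<\epsilon
\]
for all large $n$. There are countably many $C$, so along a subsequence $\rho_{n,z}\to\rho$ for almost every $z$. Thus $\rho\in\overline{E(\bm c_z,k)}$ almost surely. Apply this to a countable dense subset of each $E(\bm a,k)$.
\end{proof}

\begin{thebibliography}{DWW51}

\bibitem[AW13]{AW13} M.~Ab\'ert and B.~Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

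\bibitem[BJ07]{BJ07} B.~Begun and A.~del Junco, \emph{Partitions with independent iterates in random dynamical systems}, arXiv:0706.1607.

\bibitem[Be20]{Be20} A.~Bernshteyn, \emph{Ergodic theorems for the shift action and pointwise versions of the Ab\'ert--Weiss theorem}, Israel J. Math. \textbf{235} (2020), 255--293.

\bibitem[Be23]{Be23} A.~Bernshteyn, \emph{Probabilistic constructions in continuous combinatorics and a bridge to distributed algorithms}, Adv. Math. \textbf{415} (2023), 108895.

\bibitem[BK20]{BK20} P.~J.~Burton and A.~S.~Kechris, \emph{Weak containment of measure preserving group actions}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2681--2733.

\bibitem[DWW51]{DWW51} A.~Dvoretzky, A.~Wald and J.~Wolfowitz, \emph{Elimination of randomization in certain statistical decision procedures and zero-sum two-person games}, Ann. Math. Statist. \textbf{22} (1951), 1--21.

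\bibitem[ES73]{ES73} P.~Erd\H os and J.~L.~Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem[HLS14]{HLS14} H.~Hatami, L.~Lov\'asz and B.~Szegedy, \emph{Limits of locally-globally convergent graph sequences}, Geom. Funct. Anal. \textbf{24} (2014), 269--296.

\bibitem[Hj00]{Hj00} G.~Hjorth, \emph{Classification and orbit equivalence relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem[Ke10]{Ke10} A.~S.~Kechris, \emph{Global aspects of ergodic group actions}, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.

\bibitem[KS01]{KS01} A.~S.~Kechris and N.~E.~Sofronidis, \emph{A strong generic ergodicity property of unitary and self-adjoint operators}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1459--1479.

\bibitem[KLP10]{KLP10} D.~Kerr, H.~Li and M.~Pichot, \emph{Turbulence, representations, and trace-preserving actions}, Proc. Lond. Math. Soc. \textbf{100} (2010), 459--484.

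\bibitem[Po14]{Po14} S.~Popa, \emph{Independence properties in subalgebras of ultraproduct $\mathrm{II}_1$ factors}, J. Funct. Anal. \textbf{266} (2014), 5818--5846.

\bibitem[ST10]{ST10} R.~Sasyk and A.~T\"ornquist, \emph{Turbulence and Araki--Woods factors}, J. Funct. Anal. \textbf{259} (2010), 2238--2252.

\bibitem[Ta79]{Ta79} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem[TD15]{TD15} R.~D.~Tucker-Drob, \emph{Weak equivalence and non-classifiability of measure preserving actions}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 293--336; arXiv:1202.3101.

\end{thebibliography}
\end{document}
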